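\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,tikz,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\bbP{\mathbb P}
\newcommand\bbE{\mathbb E}
\newcommand\bbL{\mathbb L}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbD{\mathbb D}
\newcommand\calD{\mathcal D}
\newcommand\calF{\mathcal F}
\newcommand\calG{\mathcal G}
\newcommand\cc{\mathbf c}
\newcommand\ind{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\cyc{\operatorname{cyc}}
\newcommand\diam{\operatorname{diam}}
\newcommand\Circ{\operatorname{Circ}}

\title[A shorter proof of conformal invariance]{A shorter proof of conformal invariance for the six-vertex height function}
\author{Claude}
\date{Autonomous unpublished manuscript}

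\begin{document}

\begin{abstract}
Averous, Duminil-Copin, He, Lammers and Manolescu proved that if the height function of the isotropic six-vertex model with $1\le\cc\le2$ converges to the Gaussian Free Field in the full plane, then it also does so in simply connected domains with piecewise constant boundary conditions. We give a shorter proof of their theorem, in the same generality. Transfer matrices and analytic continuation are replaced by repeated use of the Cauchy--Schwarz inequality. The limit is identified through its characteristic function, with no analysis of the singularities of multi-point correlations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Critical planar lattice models are expected to have conformally invariant scaling limits. For height functions, the expected limit is the Gaussian Free Field (GFF). Kenyon proved this for dimers \cite{Ken}, and Giuliani, Mastropietro and Toninelli treated weakly interacting dimers in the plane \cite{GMT}. For the six-vertex model, Duminil-Copin, Kozlowski, Lammers and Manolescu obtained the full-plane limit when $\sqrt3\le\cc\le2$ \cite{DKLM}. Averous, Duminil-Copin, He, Lammers and Manolescu \cite{ADHLM} then showed that full-plane convergence implies convergence in simply connected domains, and hence conformal invariance. Their theorem is the basis of the corresponding result for the four-state Potts model \cite{Potts}.

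The passage from the plane to a domain is not formal. A boundary condition prescribes microscopic data that the limiting field does not see, and these data could in principle affect the bulk. The purpose of this paper is to rule this out by elementary means.

\subsection{The six-vertex model in discrete domains}

Fix the weights $\mathbf a=\mathbf b=1$ and $\cc\in[1,2]$, so that the spectral parameter $1-\cc^2/2$ lies in $[-1,1/2]$. The symbol $\Delta$ is reserved for the Laplacian.

Identify the faces of $\delta\bbZ^2$ with their centres, and call them even and odd in a chessboard pattern. Joining diagonal neighbours turns the even faces into a square lattice $\bbL$ and the odd faces into its dual $\bbL^*$. In a \emph{path of faces}, consecutive faces share at least a corner. A \emph{height function} $h$ gives each face an integer of the same parity, with increments $\pm1$ across the edges of $\delta\bbZ^2$. We view it as a piecewise constant function on the plane and write $h(f)=\int hf$. A \emph{$\cc$-vertex} is a vertex at which the heights agree along both diagonals.

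A \emph{discrete domain} is a bounded simply connected open set $D$ whose boundary is traced by a closed path of faces. This path may touch itself but not cross itself, and its points are counted with multiplicity. Given admissible heights on the boundary, the six-vertex measure gives each extension $h$ a probability proportional to $\cc^{\#\{\cc\text{-vertices in }D\}}$. Vertices on the boundary carry no weight.

The domain is \emph{piecewise even/odd} if its boundary consists of $k$ arcs, lying alternately in $\bbL$ and $\bbL^*$, with consecutive arcs joined by one horizontal or vertical step. These steps are the \emph{marked points}. The case $k=0$ means a single closed arc. (In \cite{ADHLM} the same domains are drawn as unions of faces, which moves the boundary by $O(\delta)$.)

Let $\calD\subsetneq\mathbb C$ be simply connected. Discrete domains $D_\delta$ converge to $\calD$ in the \emph{Carath\'eodory sense} if every compact subset of $\calD$ eventually lies in $D_\delta$, and some conformal bijections $\Phi_\delta:D_\delta\to\bbD$ converge locally uniformly to a conformal bijection $\Phi:\calD\to\bbD$. When there are marked points, we also require their images to converge to those of $k$ distinct prime ends of $\calD$. Write $d_\delta(x)$ and $d(x)$ for the distances from $x$ to $\partial D_\delta$ and $\partial\calD$. Then $d_\delta\to d$ locally uniformly in $\calD$.

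\subsection{The Gaussian Free Field}

Let $G_\calD(x,y)=-\frac1{2\pi}\log|x-y|+O(1)$ be the Dirichlet Green function of $\calD$. The GFF $\Gamma$ is the centred Gaussian field with covariance $G_\calD$. It can be tested against any compactly supported finite signed measure $f$ on $\calD$ for which the integral
\[
I(f):=\iint G_\calD(x,y)\,df(x)\,df(y)
\]
converges absolutely. We say that such an $f$ has \emph{finite energy}. The full-plane GFF has covariance $-\frac1{2\pi}\log|x-y|$ and is defined modulo constants.

\subsection{Main results}

Let $\mu$ be the full-plane slope-zero six-vertex measure on $\delta\bbZ^2$, and set $\sigma^2=2/\arccos(1-\cc^2/2)$. As in \cite{ADHLM}, we assume throughout:
\begin{itemize}
\item[(H)] For all distinct points $x_1,y_1,\dots,x_n,y_n$, the expectation $\mu[\prod_j(h(x_j)-h(y_j))]$ converges as $\delta\to0$ to the same correlation for $\sigma$ times the full-plane GFF.
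\end{itemize}
This holds for $\cc\in[\sqrt3,2]$ by \cite{DKLM}, and for $\cc$ near $\sqrt2$ as explained in \cite{ADHLM}. The preprint \cite{OAIplane} announces full-plane convergence for all $0<\cc\le2$; we do not use it.

Below, $D_\delta$ converges to $\calD$ in the Carath\'eodory sense, and $\bbP_\delta$ is a six-vertex measure on $D_\delta$ whose boundary heights lie in a fixed interval $[-M,M]$. The first statement is the main theorem of \cite{ADHLM}.

\begin{theorem}[Scaling limit in piecewise even/odd domains]\label{thm:main}
Suppose that $D_\delta$ is piecewise even/odd, with constant height $\zeta(i)$ on the $i$-th arc, where consecutive values differ by $\pm1$. Let $H$ be the bounded harmonic extension of $\zeta$ to $\calD$. Then, as $\delta\to0$:
\begin{enumerate}
\item[(i)] for every $n$, $\bbE_\delta[h(x_1)\cdots h(x_n)]$ converges to the $n$-point correlation of $H+\sigma\Gamma$, uniformly on compact sets of $n$-tuples of distinct points of $\calD$;
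\item[(ii)] for all $f_1,\dots,f_n$ of finite energy, $(h(f_j))_j$ converges in law to $((H+\sigma\Gamma)(f_j))_j$.
\end{enumerate}
\end{theorem}

We deduce it from a local statement, which holds for all bounded boundary conditions.

\begin{theorem}[Markov property in the limit]\label{thm:markov}
Let $Q$ be an open axis-parallel square with $\overline Q\subset\calD$, let $\varphi\in C_c^\infty(Q)$, and let $Z$ be a centred Gaussian variable of variance $\sigma^2\int|\nabla\varphi|^2$. For every bounded continuous function $\phi$,
\[
\bbE_\delta\big[\phi(h(\Delta\varphi))\,\big|\,h\text{ outside }Q\big]\longrightarrow\bbE[\phi(Z)]\qquad\text{in }L^1.
\]
\end{theorem}

For fixed $\cc$, this also gives the approximate harmonicity established in \cite{ADHLM}.

\begin{corollary}[Harmonicity]\label{cor:harm}
For any bounded boundary conditions, the correlations $\bbE_\delta[h(x_1)\cdots h(x_n)]$ have locally uniform subsequential limits away from the diagonals. Every such limit is harmonic in each variable.
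\end{corollary}

\subsection{Discussion}

Several ideas come from \cite{ADHLM}: surrounding the observable by four rectangles, using diagonal reflections, factorising partition functions across annuli and narrow tubes, and separating odd boundary arcs by non-crossing open paths. We prove everything we need about them. The simplification comes from three changes.
\begin{itemize}
\item In \cite{ADHLM}, following \cite{DKLM}, the rectangles are moved by analytic continuation. This requires spectral representations of horizontal and diagonal transfer matrices. Here nothing is moved, and the two short Lemmas~\ref{lem:directions} and~\ref{lem:product} replace that argument.
\item We reflect only bounded observables. A one-sided contiguity estimate and a truncation then replace two-sided quasi-independence and flower domains. Crossing estimates are derived from a single estimate in a square, even at the boundary.
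\item Theorem~\ref{thm:markov} identifies a conditional law rather than a conditional mean. It is therefore unnecessary to study correlations as two points merge.
\end{itemize}

Related results appear in recent preprints by OpenAI. Convergence with flat boundary conditions in bounded Jordan domains is part of \cite{OAIAT}. That proof also uses a one-sided contiguity estimate, shows that the conditional mean of $h(\Delta\varphi)$ outside a square vanishes, and concludes by a collision analysis. Lipschitz functions on the triangular lattice are treated in \cite{OAILip1,OAILip2} by analytic continuation and collision analysis. Our word ``null'' follows their usage.

The principle behind Section~\ref{sec:null} is classical in quantum field theory: a local operator that annihilates the vacuum is zero \cite{FJ,RS}. Coordinate and diagonal reflections for vertex models go back to \cite{FILS}.

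Apart from (H) and textbook facts, we quote two results: the construction of $\mu$ from flat boundary conditions \cite{GL,DKLM}, and the circuit estimate of \cite{DKMO}.

\section{Proof overview}

\subsection{Reflections}
Let $F=\phi(h(\Delta\varphi))-\bbE[\phi(Z)]$. By (H), $F$ is asymptotically uncorrelated with its mirror images. By reflection positivity, it is then uncorrelated with everything beyond a line. We call such an observable null. A null observable stays null when it is multiplied by a bounded observable lying beyond a line. Doing this four times shows that $F$ is uncorrelated with products of observables in four rectangles that nearly surround it (Figure~\ref{fig}).

\subsection{From four rectangles to a closed boundary}
A contiguity estimate upgrades products to arbitrary functions of the four rectangles. The thin gaps between the rectangles transmit almost no information, so $F$ is uncorrelated with everything outside $Q$. The same contiguity estimate carries this over from $\mu$ to $\bbP_\delta$.

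\subsection{Identification of the limit}
Theorem~\ref{thm:markov} implies that $e^{\sigma^2I(f)/2}\,\bbE_\delta[e^{ih(f)}]$ is asymptotically unchanged when a Laplacian is added to $f$. We use this to sweep $f$ towards the boundary, where $h(f)$ is nearly deterministic.

\subsection{Organisation}
Sections~\ref{sec:perco} and~\ref{sec:rsw} contain the percolation estimates. Sections~\ref{sec:null} and~\ref{sec:markov} prove Theorem~\ref{thm:markov}. Sections~\ref{sec:boundary} and~\ref{sec:gff} prove Theorem~\ref{thm:main}.

We write $\Lambda_r(x)=x+[-r,r]^2$ and $\Lambda_r=\Lambda_r(0)$. Constants $C,\kappa,p>0$ do not depend on $\delta$, and roundings of order $\delta$ are omitted.

\section{Basics of the percolation representation}\label{sec:perco}

\subsection{Spins and open edges}

We use the representation of \cite{Lis,GL}. On even faces, set $s=+$ or $-$ according as $h\equiv0$ or $2$ modulo $4$. On odd faces, set $s^*=+$ or $-$ according as $h\equiv1$ or $3$. Each vertex of $\delta\bbZ^2$ is the midpoint of an edge $e=uv$ of $\bbL$ and of its dual $u^*v^*$. Let $\omega$ be a set of \emph{open} edges, and give the \emph{configuration} $(s,s^*,\omega)$ the weight $\prod_ew_e$, where $e$ ranges over edges with midpoint in the domain and
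\[
w_e=\begin{cases}\ind[s_u=s_v]&\text{if $e$ is open},\\
(\cc-1)^{\ind[s_u=s_v]}\,\ind[s^*_{u^*}=s^*_{v^*}]&\text{if $e$ is closed}.\end{cases}
\]
Summing over the state of $e$ gives $\cc$, $1$ or $0$ according as two, one or none of the pairs of spins agree. This therefore couples $\omega$ with the six-vertex measure. Edges of even boundary arcs are declared open. Write $\omega^\pm$ for the open edges whose endpoints have spin $\pm$, and $\calF_U$ for the $\sigma$-algebra of the configuration in $U$. Heights are constant along open paths. We use three facts.
\begin{itemize}
\item[(P1)] The weights are local. Given the configuration outside a finite region, the law inside is the Gibbs law determined by the adjacent spins.
\item[(P2)] The weight of an open edge does not involve $s^*$. Hence, given an open circuit $\gamma$ and everything outside it, the law inside is the six-vertex measure with constant height $h(\gamma)$ on $\gamma$. We denote it by $\mu^\pm_\gamma$, according to the spin of $\gamma$. It is invariant under $h\mapsto2h(\gamma)-h$.
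\item[(P3)] Let $m\ge M+2$ be even. Every path of faces with $h\ge m+2$ is surrounded by an open circuit of height $m$. Indeed, the odd faces on or next to the path lie in one $\bbL^*$-cluster of $\{h>m\}$. Each edge on the outer boundary of this cluster separates heights $m+1$ and $m-1$, so it is open and has height $m$. The same holds for $-h$.
\end{itemize}

As $\gamma$ recedes to infinity, $\mu_\gamma^+$ converges locally, and the gradient of $h$ under the limit has law $\mu$; see \cite{GL} and \cite[Section~17]{DKLM}. We also write $\mu$ for the limit itself. It satisfies (P1) and (P2), and it inherits every estimate on local events that is uniform in $\gamma$.

\subsection{Monotonicity}

Under $\mu_\gamma^\pm$, summing over $s^*$ gives a factor $2$ for each bounded face of $\omega$. This leads to the following model on any finite graph $U$. A \emph{boundary condition} $\xi$ fixes the spins of some vertices and partitions these vertices into blocks of constant spin. On pairs $(s,\omega)$ with $s$ constant along open edges, set
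\[
\nu_U^\xi(s,\omega)\propto2^{\cyc(\omega)}(\cc-1)^{\#\{uv\text{ closed}\,:\,s_u=s_v\}}.
\]
Here $\cyc(\omega)$ is the dimension of the cycle space of $\omega$ after each block is contracted to a point. Conditioning on $(s,\omega)$ outside a subgraph, or on some edges lying in $\omega^+$, gives a measure of the same form.

Write $\xi\le\xi'$ if the spins of $\xi$ are at most those of $\xi'$, each plus block of $\xi$ lies in a block of $\xi'$, and each minus block of $\xi'$ lies in a block of $\xi$. The next lemma is essentially in \cite{GL}. The supermodularity argument is close to one in \cite{OAILip2}.

\begin{lemma}[FKG]\label{lem:fkg}
Under $\nu_U^\xi$, increasing functions of $\omega^+$ are positively correlated. Moreover, $\omega^+$ is stochastically increasing in $\xi$.
\end{lemma}

\begin{proof}
Take uniform spins $s$ and two independent Bernoulli$(1/\cc)$ percolations $b^+,b^-$. Let $\omega^\pm$ consist of the edges of $b^\pm$ with both endpoints of spin $\pm$. Tilting by
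\[
\cc^{\#\{uv\,:\,s_u=s_v\}}\;2^{\cyc(\omega^+)}\;2^{\cyc(\omega^-)}
\]
gives $(s,\omega)$ the law $\nu_U^\xi$. Each factor is log-supermodular in $(s,b^+,-b^-)$. The first is a ferromagnetic Ising weight. For the second, the map $(s,b^+)\mapsto\omega^+$ is increasing and preserves minima, while $\cyc$ is increasing and supermodular. The third is symmetric to the second.

The FKG theorem \cite{FKG} now gives positive association and monotonicity in the fixed spins. Merging two blocks of spin $\pm$ multiplies the weight by $2$ if they are connected in $\omega^\pm$, and by $1$ otherwise. This gives monotonicity in the blocks.
\end{proof}

The heights are also positively associated, given their values on any set of faces containing the boundary. Indeed, height functions are stable under maxima and minima, and their weight is proportional to $\prod\cc^{-(h(u)-h(v))^2/4}$, with the product over the diagonals of the weighted vertices. The FKG lattice condition follows.

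\subsection{RSW theory}

\begin{theorem}[{\cite[Theorem~1.4]{DKMO}}]\label{thm:dkmo}
For all $m,\ell>0$ there is $p>0$ such that the following holds when $r/\delta$ is large. In any domain containing $\Lambda_{2r}(x)$, with boundary heights in $[-\ell,\ell]$, the probability that a circuit of faces with $h\ge m$ surrounds $\Lambda_r(x)$ within $\Lambda_{2r}(x)$ is at least $p$.
\end{theorem}

A \emph{dual path} is a path of $\bbL^*$ that crosses no edge of $\omega^+$. Let $U$ be a set of edges of $\bbL$. Its \emph{boundary vertices} are those of its endpoints that are incident to an edge outside $U$. We say that $\Lambda_r(x)$ is \emph{sealed} in $U$ if no dual path crossing only edges of $U$ joins it to $\partial\Lambda_{3r}(x)$.

\begin{lemma}[RSW]\label{lem:rsw}
There is $p>0$ such that the following holds when $r/\delta$ is large. Suppose that, inside $\Lambda_{3r}(x)$, the condition $\xi$ fixes exactly the boundary vertices of $U$, with spin $+$ and in at most two blocks. Then $\Lambda_r(x)$ is sealed in $U$ with $\nu_U^\xi$-probability at least $p$.
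\end{lemma}

\begin{proof}
Take a circuit $\gamma$ of $\bbL$ close to $\partial\Lambda_{5r/2}(x)$, and consider $\mu_\gamma^-$ with boundary height $2$. By Theorem~\ref{thm:dkmo} with $m=6$ and by (P3), an open circuit of height $4$ surrounds $\Lambda_r(x)$ with probability at least some $p_0>0$. This circuit lies in $\omega^+$.

Let $U'$ be the part of $U$ inside $\gamma$. Define a boundary condition $\xi'$ on $U'$ by keeping the plus blocks of $\xi$ and making the remaining vertices on $\gamma$ one minus block. Let $\xi''$ be $\xi'$ with its plus blocks merged. Conditioning on $(s,\omega)$ outside $U'$ induces a boundary condition at least $\xi'$ under $\nu_U^\xi$, and at most $\xi''$ under $\mu_\gamma^-$. Also $\nu_{U'}^{\xi''}\le2\nu_{U'}^{\xi'}$. By Lemma~\ref{lem:fkg}, $p=p_0/2$ works.
\end{proof}

The lemma includes the case where there is no boundary vertex in the square. It has two standard consequences.
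\begin{itemize}
\item[(R1)] By FKG, $n$ such squares are all sealed with probability at least $p^n$. Cover a curve by small squares and use duality. This shows that $\omega^+$ crosses a given rectangle, or contains a circuit around a given annulus, with probability bounded below in terms of the shape only. The bound holds conditionally on $(s,\omega)$ outside a proportionally larger neighbourhood.
\item[(R2)] Suppose that the hypothesis holds in $\Lambda_R(x)$. Trying to seal concentric squares from the outside in shows that a dual path in $U$ joins $\Lambda_r(x)$ to $\partial\Lambda_R(x)$ with probability at most $C(r/R)^\kappa$, for $r\ge\delta$.
\end{itemize}

For a set of edges $\alpha$, we abbreviate the event $\{\alpha\subset\omega^+\}$ to $\alpha$.

\begin{lemma}[Decoupling]\label{lem:dec}
Let $\nu$ be $\mu$ or $\mu_\gamma^+$, and let $\alpha,\beta$ be finite sets of edges. Let $W$ be a bounded simply connected region with no edge of $\beta$ in its interior. Let $\mathcal S$ be the event that some circuit of $\omega^+$ in $\overline W$ has every edge of $\alpha$ in its interior. Then
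\[
\nu[\alpha]\le\nu[\alpha\,|\,\beta]\le\nu[\alpha]/\nu[\mathcal S].
\]
\end{lemma}

\begin{proof}
The first inequality is FKG. For the second, condition on the outermost circuit $\gamma'$ realising $\mathcal S$. By (P2) and FKG, the conditional probability of $\alpha$ is $\mu_{\gamma'}^+[\alpha]=\nu[\alpha\,|\,\beta,\gamma']\ge\nu[\alpha\,|\,\beta]$. Averaging gives $\nu[\alpha]\ge\nu[\mathcal S]\,\nu[\alpha\,|\,\beta]$.
\end{proof}

\section{Consequences of the RSW theory: moments and contiguity}\label{sec:rsw}

\subsection{Large circuits have bounded height}

\begin{lemma}\label{lem:tail}
Consider a six-vertex measure on a domain $D$, with boundary heights in $[-M,M]$. Let $r\le R$, and suppose that $\Lambda_R(x)\not\subset D$. For $m\ge M+2$, the probability that an open circuit of height $\pm m$ and diameter at least $r$ surrounds a point of $\Lambda_R(x)$ is at most $Ce^{-\kappa(m-M)}$. The constants depend only on $R/r$.
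\end{lemma}

\begin{proof}
Such a circuit meets $\Lambda_R(x)$, since $\Lambda_R(x)\not\subset D$. As $h$ is Lipschitz, this settles the case of bounded $r/\delta$. By symmetry, we consider only the event $\mathcal H_m$ with height $+m$.

Reveal the outermost open circuits of height $m$, and everything outside them. This determines $\mathcal H_m$, and $\mathcal H_{m+2}\subset\mathcal H_m$ by (P3). Say that these circuits have spin $+$. By (P2), the law on the set $U$ of unrevealed edges is $\nu_U^\xi$, where $\xi$ is a single plus block.

A circuit of height $m+2$ lies in $\omega^-$, so a dual path runs alongside it in $U$. Cover $\Lambda_{2R}(x)$ by $n=O((R/r)^2)$ squares of side $r/10$. If they are all sealed in $U$, then $\mathcal H_{m+2}$ fails. By (R1), the probability of $\mathcal H_{m+2}$ given $\mathcal H_m$ is at most $1-p^n$.
\end{proof}

\subsection{Moment bounds}

Let $U$ be a simply connected region containing $x$. Define $h_U(x)$ as the height of the outermost open circuit in $\overline U$ that surrounds the face of $x$. If there is no such circuit, set $h_U(x)=h(x)$.

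By (P2), $h_U(x)$ is the conditional expectation of $h(x)$ given this circuit and its exterior (or given everything, if there is no circuit). It is therefore a martingale as $U$ decreases. For the same reason, if $U_1,\dots,U_n$ are disjoint, then
\begin{equation}\label{eq:replace}
\bbE_\delta\Big[\prod_jh(x_j)\Big]=\bbE_\delta\Big[\prod_jh_{U_j}(x_j)\Big].
\end{equation}
The same replacement is valid in products of increments under $\mu$.

\begin{lemma}\label{lem:mom}
Fix $q\ge2$.
\begin{enumerate}
\item[(a)] If $\Lambda_r(x)\subset U\subset U'\subset\Lambda_{8r}(x)$ are squares in the domain, then $\|h_U(x)-h_{U'}(x)\|_q\le C$, under both $\bbP_\delta$ and $\mu$.
\item[(b)] If $r\le d_\delta(x)/2$ and $\Lambda_r(x)\subset U$, then $\|h_U(x)\|_q\le C\sqrt{\log(d_\delta(x)/r)}$ under $\bbP_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|h_U(x)|\ge m+2$ with $m\ge M+2$ even, then (P3) gives an open circuit of height $\pm m$ around $x$ that is not contained in $\overline U$. By Lemma~\ref{lem:tail}, $h_{\Lambda_r(x)}(x)$ has uniform exponential tails when $d_\delta(x)/4\le r\le d_\delta(x)/2$.

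The same argument, applied inside the circuit that defines $h_{U'}(x)$ and with its height subtracted, gives (a). For (b), Jensen's inequality reduces to $U=\Lambda_r(x)$. Then apply Burkholder's inequality to the martingale along dyadic squares, using (a).
\end{proof}

Let $r_j=\frac14\min\{d_\delta(x_j),\,|x_j-x_i|:i\ne j\}$. Then \eqref{eq:replace} and H\"older's inequality give
\begin{equation}\label{eq:logbound}
\Big|\bbE_\delta\Big[\prod_jh(x_j)\Big]\Big|\le C\prod_j\sqrt{\log(d_\delta(x_j)/r_j)}.
\end{equation}
In particular, all moments of $h(f)$ stay bounded when $f$ is bounded and compactly supported in $\calD$.

\begin{lemma}[Full-plane convergence in law]\label{lem:plane}
Let $g$ range over bounded functions of integral zero supported in a fixed square. Under $\mu$, we have $\|h(g)\|_2\le C\|g\|_\infty$, and the variables $h(g)$ converge jointly in law to those of $\sigma$ times the full-plane GFF.
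\end{lemma}

\begin{proof}
By scaling, take the square to be $\Lambda_1$. Set $U_j=\Lambda_{2^j}$, and let $x,y\in\Lambda_1$. We have $h_{U_j}(x)=h_{U_j}(y)$ as soon as an open circuit in $U_j$ surrounds $\Lambda_1$. By (R2), this fails with probability at most $C2^{-\kappa j}$. Telescoping over $j$ and using Lemma~\ref{lem:mom}(a) gives $\|h_{U_1}(x)-h_{U_1}(y)\|_q\le C$.

By (a) again, $\|h_{\Lambda_r(x)}(x)-h_{\Lambda_r(y)}(y)\|_q\le C\log(2/r)$ for $r\le1$. So the correlations in (H) are bounded by a power of the logarithm of the least distance between the points. Since $h(g)=\frac14\iint_{\Lambda_1^2}(h(x)-h(y))g(x)\,dx\,dy$, this gives the $L^2$ bound. By dominated convergence, it also gives convergence of all joint moments to the Gaussian ones.
\end{proof}

\subsection{Contiguity}

Let $\bbP$ denote either $\bbP_\delta$ or $\mu$. For an annulus $A$ between two nested rectangles, let $\Circ(A)$ be the event that $A$ contains a circuit of $\omega^+$ around its hole. In the case of $\bbP_\delta$, all rectangles are compact subsets of $\calD$.

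\begin{lemma}[Inserting a circuit]\label{lem:insert}
For every $A$ and $\eta>0$ there is $C$ such that, for small $\delta$ and every $E\in\calF_{A^c}$,
\[
\bbP[E]\le C\,\bbP[E\cap\Circ(A)]+\eta.
\]
\end{lemma}

\begin{proof}
Consider $\bbP_\delta$ first. Let $A'$ be the inner half of $A$, and let $r$ be small compared to its width. Place points $x_1,\dots,x_n$ cyclically around the middle of $A'$, with consecutive points at sup-distance strictly between $r$ and $2r$.

Let $\mathcal L$ be the event that no path of faces with $|h|>m$ and diameter at least $r$ meets $A$. By (P3) and Lemma~\ref{lem:tail}, we may fix a large $m\in4\bbZ$ such that $\bbP[\mathcal L^c]\le\eta/2$. Let $\calG$ be generated by $\calF_{A^c}$ and the heights outside $A'$. The event $E_0=\{\bbP[\mathcal L\,|\,\calG]\ge\frac12\}$ has probability at least $1-\eta$. On $E_0$, no path with $|h|>m$ crosses the outer half of $A$, because this property is $\calG$-measurable.

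Let $O_j$ be the event that a circuit of faces with $h\ge m+2$ surrounds $\Lambda_r(x_j)$ within $\Lambda_{2r}(x_j)$. Reveal the heights outside $\Lambda_{5r}(x_j)$, the clusters of $\{|h|>m\}$ that reach this exterior, and the faces touching these clusters. On $\mathcal L$, the unrevealed region contains $\Lambda_{3r}(x_j)$ and has boundary heights in $[-m,m]$. Theorem~\ref{thm:dkmo} thus gives $\bbP[O_j\,|\,\calG]\ge p/2$ on $E_0$, where $p=p(m)$. By positive association of the heights, $\bbP[\bigcap_jO_j\,|\,\calG]\ge(p/2)^n$ on $E_0$.

The circuits for consecutive $j$ intersect, so together they surround the hole. On $E_0$, the open circuit of height $m$ that (P3) provides around them stays in $A$. It lies in $\omega^+$ because $m\in4\bbZ$. Hence $\bbP[E\cap\Circ(A)]\ge(p/2)^n\,\bbP[E\cap E_0]$, as required.

The constant depends only on $A$, $\eta$, $M$ and an upper bound on the distance from $A$ to the boundary. For $\mu$, use (R2) to choose $R$ so that, with probability at least $1-\eta$, an open circuit in $\Lambda_R$ surrounds a neighbourhood of $A$. Apply the above inside the outermost such circuit.
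\end{proof}

\begin{proposition}[Contiguity]\label{prop:cont}
Let $R$ be a rectangle contained in the interior of a rectangle $R^+$. Let $y$ and $z$ be the configurations in $R$ and outside $R^+$. Let $\mu\otimes\bbP$ be the law under which $y$ is sampled from $\mu$, and $z$ independently from $\bbP$. For every $\eta>0$ there is $C$ such that, for small $\delta$ and every event $E$ depending on $(y,z)$,
\[
\bbP[E]\le C\,(\mu\otimes\bbP)[E]+\eta.
\]
In particular, $\bbP_\delta[E]\le C\mu[E]+\eta$ for all $E\in\calF_R$.
\end{proposition}

\begin{proof}
Split $R^+\setminus R$ into annuli $A_1,A_2,A_3$, from the inside out. By two applications of Lemma~\ref{lem:insert}, it suffices to prove
\[
\bbP[y,\Circ(A_1),\Circ(A_3)\,|\,z]\le C\mu[y].
\]
Condition also on the outermost circuit $\gamma'$ of $\omega^+$ around $A_3$, and let $\gamma_1$ be the innermost one around $A_1$. By (P2), Lemma~\ref{lem:dec} and (R1),
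\[
\mu_{\gamma'}^+[y,\Circ(A_1)]=\sum_\gamma\mu[\gamma\,|\,\gamma']\,\mu_\gamma^+[y,\gamma_1=\gamma]
\le\sum_\gamma\frac{\mu[\gamma]\,\mu_\gamma^+[y,\gamma_1=\gamma]}{\mu[\Circ(A_2)]}\le C\mu[y].\qedhere
\]
\end{proof}

\begin{corollary}[Equicontinuity]\label{cor:equi}
Let $K$ be a compact set of $n$-tuples of distinct points of $\calD$. Then
\[
\lim_{\eps\to0}\ \limsup_{\delta\to0}\ \sup_{x\in K,\ |y-x|\le\eps}\Big|\bbE_\delta\Big[\prod_jh(x_j)\Big]-\bbE_\delta\Big[\prod_jh(y_j)\Big]\Big|=0.
\]
\end{corollary}

\begin{proof}
Apply \eqref{eq:replace} to both terms, with the same disjoint squares $U_j=\Lambda_r(x_j)$ and $r=r(K)$. We have $h_{U_j}(x_j)=h_{U_j}(y_j)$ if an open circuit in $U_j$ surrounds $\Lambda_\eps(x_j)$. By (R2) and Proposition~\ref{prop:cont}, this fails with uniformly small probability. Conclude by Lemma~\ref{lem:mom}(b) and H\"older's inequality.
\end{proof}

\section{Reflection positivity and null observables}\label{sec:null}

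Call a line \emph{admissible} if it is horizontal or vertical and passes through face centres, or if it is diagonal and passes through even face centres. Let $\theta$ be the reflection in such a line. If $A$ and $B$ are real local random variables on opposite sides of the line, then
\begin{equation}\label{eq:rp}
\mu[AB]^2\le\mu[AA^\theta]\,\mu[BB^\theta].
\end{equation}
It is enough to check this for $\mu_\gamma^+$ with $\gamma$ symmetric. Condition on the spins on the line. In the diagonal case, condition also on the states of the edges along the line and, for each closed one, on the common value of its two odd spins. By the form of $w_e$, the two sides are then independent and their laws are mirror images. So \eqref{eq:rp} is the Cauchy--Schwarz inequality for the conditional expectations of $A$ and $B$.

An \emph{observable supported in} a compact set $K$ is a uniformly bounded family $A=(A_\delta)$ of real random variables, $\calF_K$-measurable for small $\delta$. Let $v$ be one of the eight directions $e^{ij\pi/4}$, and let $a\in\mathbb R$. We say that $A$ is \emph{$(v,a)$-null} if
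\[
\mu[A_\delta B_\delta]\to0\quad\text{for every observable $B$ supported in }\{x:x\cdot v>a\}.
\]
Set $a_K(v)=\max_{x\in K}x\cdot v$. Let $A^{v,a}$ be the reflection of $A$ in an admissible line within $O(\delta)$ of $\{x\cdot v=a\}$. It is supported in any compact neighbourhood of the mirror image of $K$. By \eqref{eq:rp},
\begin{equation}\label{eq:criterion}
\text{if $a>a_K(v)$ and $\mu[AA^{v,a}]\to0$, then $A$ is $(v,a)$-null.}
\end{equation}

\begin{lemma}[One half-plane suffices]\label{lem:directions}
If $A$ is $(v,a)$-null for some $v$ and $a$, then it is $(v',a')$-null for every $v'$ and every $a'>a_K(v')$. We then call $A$ \emph{null}.
\end{lemma}

\begin{proof}
We may assume $a>a_K(v)$. If $a'>a_K(v')$ and $A^{v',a'}$ is supported in $\{x\cdot v>a\}$, then $\mu[AA^{v',a'}]\to0$, so $A$ is $(v',a')$-null by \eqref{eq:criterion}.

For $v'=v$, this applies whenever $a'>\frac12(a+a_K(v))$. By iteration, $A$ is $(v,a')$-null for every $a'>a_K(v)$. For $v'$ at angle $\pi/4$ from $v$, it applies to all large $a'$. Repeating these two steps covers all eight directions.
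\end{proof}

\begin{lemma}[Products]\label{lem:product}
If $A$ is null and $Y$ is an observable supported in $\{x\cdot v>a\}$ with $a>a_K(v)$, then $AY$ is null.
\end{lemma}

\begin{proof}
If $B$ is supported in $\{x\cdot v>a\}$, then so is $YB$, and hence $\mu[AYB]\to0$. So $AY$ is $(v,a)$-null, and Lemma~\ref{lem:directions} applies.
\end{proof}

\begin{lemma}\label{lem:F}
In the notation of Theorem~\ref{thm:markov}, $F=\phi(h(\Delta\varphi))-\bbE[\phi(Z)]$ is null.
\end{lemma}

\begin{proof}
Since $\int\Delta\varphi=0$, the observable $F$ is supported in any square containing a neighbourhood of the support of $\varphi$. Let $\varphi'$ be the mirror image of $\varphi$ in a distant vertical line. By Lemma~\ref{lem:plane}, the pair $(h(\Delta\varphi),h(\Delta\varphi'))$ converges to a Gaussian vector with covariance $\sigma^2\int\nabla\varphi\cdot\nabla\varphi'=0$, that is, to two independent copies of $Z$. Moving the line by $O(\delta)$ has no effect, by the $L^2$ bound in the same lemma. So \eqref{eq:criterion} applies.
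\end{proof}

\section{Proof of the Markov property (Theorem~\ref{thm:markov})}\label{sec:markov}

Put the origin at the centre of $Q$. Choose $t_0<t<t_1$ such that $F$ is supported in $\Lambda_{t_0}$ and $\Lambda_{t_1}\subset Q$. For small $\eps>0$, set
\[
R_1=[-t+\eps,t-\eps]\times[t,t_1],\quad R_2=-R_1,\quad R_3=[t+\eps,t_1]\times[-t_1,t_1],\quad R_4=-R_3.
\]
Their union $S$ surrounds $\Lambda_{t_0}$, except for four vertical \emph{gaps} of width $2\eps$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.85]
\draw[dashed] (-2.4,-2.4) rectangle (2.4,2.4);
\fill[black!15] (-1.1,1.2) rectangle (1.1,2.1);
\fill[black!15] (-1.1,-2.1) rectangle (1.1,-1.2);
\fill[black!15] (1.3,-2.1) rectangle (2.1,2.1);
\fill[black!15] (-2.1,-2.1) rectangle (-1.3,2.1);
\draw (-.8,-.8) rectangle (.8,.8);
\node at (0,0) {$F$};
\node at (0,1.65) {$R_1$};
\node at (0,-1.65) {$R_2$};
\node at (1.7,0) {$R_3$};
\node at (-1.7,0) {$R_4$};
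\node at (2.75,2.1) {$Q$};
\end{tikzpicture}
\caption{Each rectangle is separated by a line from $F$ and from the rectangles before it.}\label{fig}
\end{figure}

\subsection{Conditioning on four rectangles}

\begin{proposition}\label{prop:four}
For fixed $\eps$, we have $\mu[F\,|\,\calF_S]\to0$ in $L^1(\mu)$.
\end{proposition}

\begin{proof}
Enlarge each $R_j$ slightly to a rectangle $R_j^+$. For a configuration $y_j$ in $R_j$, set
\[
\rho_j^{y_j}=\mu[y_j\,|\,\calF_{(R_j^+)^c}]/\mu[y_j].
\]
This variable has mean $1$ and depends only on the spins next to $\partial R_j^+$. By (P1), for $y=(y_1,\dots,y_4)$,
\[
\mu[F\ind_y]=\prod_j\mu[y_j]\cdot\mu\Big[F\prod_j\rho_j^{y_j}\Big].
\]
Truncate each $\rho_j^{y_j}$ at a level $L$, and sum over $y$. This gives
\begin{equation}\label{eq:trunc}
\big\|\mu[F\,|\,\calF_S]\big\|_1\le\max_y\Big|\mu\Big[F\prod_j\rho_j^{y_j}\ind[\rho_j^{y_j}\le L]\Big]\Big|+\|F\|_\infty\sum_j\mu[\rho_j>L],
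\end{equation}
where $\rho_j$ denotes $\rho_j^{y_j}$ with $y_j$ the actual configuration in $R_j$.

For each $\delta$, choose a maximising $y$. The four truncated factors are then observables. By Lemma~\ref{lem:F} and four applications of Lemma~\ref{lem:product}, in the order $j=1,2,3,4$, their product with $F$ is null. Taking $B=1$ shows that the first term in \eqref{eq:trunc} tends to $0$.

By Markov's inequality, $(\mu\otimes\mu)[\rho_j>L]\le1/L$. Proposition~\ref{prop:cont} then gives $\mu[\rho_j>L]\le C(\eta)/L+\eta$. Let $\delta\to0$, then $L\to\infty$, then $\eta\to0$.
\end{proof}

\subsection{Closing the gaps}

\begin{proposition}\label{prop:gaps}
We have $\mu[F\,|\,\calF_{Q^c}]\to0$ in $L^1(\mu)$.
\end{proposition}

\begin{proof}
Fix a small $\eta>0$, and choose $L$ with $(1-p)^{\lfloor L/12\rfloor}\le\eta$, where $p$ is given by Lemma~\ref{lem:rsw}.

\medskip\noindent\textbf{Finding narrow passages.}
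Along each gap, place boxes of width $4\eps$ and height $3L\eps$, centred on the axis of the gap and spaced $\eps$ apart. The two lateral strips of width $\eps$ of each box lie in $S$. Call a box \emph{good} if $\omega^+$ crosses both strips vertically. By (R1), each box is good with probability at least some $p(L)>0$, given $(s,\omega)$ in the other boxes. We may thus fix $\eps$ so small that, with probability at least $1-\eta$, every gap has a good box.

In the first good box of the $j$-th gap, call \emph{walls} the leftmost crossing of the left strip and the rightmost crossing of the right strip. Let $N_j$ be the part of the box strictly between the walls. Let $\xi$ consist of the $N_j$ and the configuration in $S\setminus\bigcup_jN_j$. If some gap has no good box, let $\xi$ be the whole configuration in $S$. In both cases $\xi$ is $\calF_S$-measurable. The choice of the $N_j$ is determined by $(s,\omega)$ outside them.

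Join the ends of the two walls outside the box to form a circuit around $N_j$. Let $\nu_j$ be the measure with $+$ boundary condition inside this circuit.

Cut each box into three parts of height $L\eps$: the inner, middle and outer thirds. Along the axis of each third, one can fit $\lfloor L/12\rfloor$ squares of side $12\eps$. If the central square of side $4\eps$ of one of them is sealed in $N_j$, then no dual path in $N_j$ crosses that third vertically, and so a path of $\omega^+$ in that third joins the two walls. By Lemma~\ref{lem:rsw}, each third contains such a path with probability at least $1-\eta$. This holds under $\nu_j$, and under $\mu$ given $(s,\omega)$ outside $N_j$.

Let $\alpha_j$ be the innermost such path in the inner third, and $\beta_j$ the outermost such path in the outer third. All the $N_j$, $\alpha_j$ and $\beta_j$ exist with $\mu$-probability at least $1-9\eta$.

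\medskip\noindent\textbf{Factorisation.}
Let $\mathsf a$ consist of the $\alpha_j$ and the unrevealed configuration on their inner side. It determines $F$. Let $\mathsf b$ consist of the $\beta_j$ and the unrevealed configuration on their outer side. It includes the configuration outside $Q$. What remains is four quadrilaterals, each bounded by the walls, $\alpha_j$ and $\beta_j$. Their boundaries lie in $\omega^+$; write $Z_j(\alpha_j,\beta_j)$ for their partition functions. By (P1) and (P2), as a function of $\mathsf a$,
\[
\mu[\mathsf a\,|\,\xi,\mathsf b]\propto W_0(\xi,\mathsf a)\prod_jZ_j(\alpha_j,\beta_j),
\]
where $W_0$ is the product of the weights $w_e$ on the inner side.

The paths $\alpha_j$ and $\beta_j$ cut the domain of $\nu_j$ into three pieces. Hence $Z_j(\alpha_j,\beta_j)$ equals $\nu_j[\alpha_j,\beta_j]$ times a function of $\alpha_j$ times a function of $\beta_j$. Therefore, for some weight $W$ that does not depend on $\mathsf b$,
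\[
\mu[\mathsf a\,|\,\xi,\mathsf b]\propto W(\xi,\mathsf a)\prod_j\frac{\nu_j[\alpha_j\,|\,\beta_j]}{\nu_j[\alpha_j]}.
\]
Apply Lemma~\ref{lem:dec} to the region on the inner side of $\beta_j$. A path joining the walls in the middle third realises $\mathcal S$. So the product lies between $1$ and $(1-\eta)^{-4}$.

Let $m(\xi)$ be the average of $F$ over $\mathsf a$ with weights $W(\xi,\mathsf a)$, or $0$ if this is undefined. We obtain
\[
\big|\mu[F\,|\,\xi,\mathsf b]-m(\xi)\big|\le C\eta+2\|F\|_\infty\,\mu[\text{some $\alpha_j$ does not exist}\,|\,\xi,\mathsf b].
\]

\medskip\noindent\textbf{Conclusion.}
Let $\calG$ be the $\sigma$-algebra that reveals $(\xi,\mathsf b)$ if all the $N_j$ and $\beta_j$ exist, and everything otherwise. We have shown that $\|\mu[F\,|\,\calG]-m(\xi)\|_1\le C\eta$, with $C$ depending only on $\|F\|_\infty$. Conditioning on $\xi$ gives
\[
\|m(\xi)\|_1\le\|\mu[F\,|\,\xi]\|_1+C\eta\le\|\mu[F\,|\,\calF_S]\|_1+C\eta.
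\]
Since $\calF_{Q^c}\subset\calG$, Proposition~\ref{prop:four} yields $\limsup_{\delta\to0}\|\mu[F\,|\,\calF_{Q^c}]\|_1\le2C\eta$.
\end{proof}

\subsection{From the plane to a domain}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
By (P1), $\bbE_\delta[F\,|\,\calF_{Q^c}]$ and $\mu[F\,|\,\calF_{Q^c}]$ are the same bounded function of the spins next to $\partial Q$. It tends to $0$ in $\mu$-probability by Proposition~\ref{prop:gaps}, and hence in $\bbP_\delta$-probability by Proposition~\ref{prop:cont}. Finally, the spins outside $Q$ and the boundary condition determine the heights outside $Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:harm}]
Continuous subsequential limits exist by \eqref{eq:logbound} and Corollary~\ref{cor:equi}. Let $\varphi$ be supported in a small square $Q$ away from $x_2,\dots,x_n$, and take small disjoint squares $U_j$ around these points. By \eqref{eq:replace},
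\[
\bbE_\delta\Big[h(\Delta\varphi)\prod_{j\ge2}h(x_j)\Big]=\bbE_\delta\Big[h(\Delta\varphi)\prod_{j\ge2}h_{U_j}(x_j)\Big].
\]
This tends to $0$ by Theorem~\ref{thm:markov} and the moment bounds. Weyl's lemma concludes the proof.
\end{proof}

\section{Boundary values of the height function}\label{sec:boundary}

From now on, $\bbP_\delta$ is as in Theorem~\ref{thm:main}. We use two classical facts about conformal maps \cite{Law,Pom}. First, by the Beurling estimate, every connected set $E\subset D_\delta$ satisfies
\begin{equation}\label{eq:beurling}
\diam\Phi_\delta(E)\le C\sqrt{\diam E}.
\end{equation}
The constant is uniform because $d_\delta(\Phi_\delta^{-1}(0))$ is bounded below. Second, $\Phi^{-1}$ has a finite radial limit at almost every point of $\partial\bbD$. We call such points \emph{regular}. Along the corresponding radii, $d\circ\Phi^{-1}$ tends to $0$.

\subsection{Removing the constraint on the odd arcs}

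Let $\nu_\delta$ be the measure $\nu_U^\xi$ in which $U$ consists of the edges with midpoint in $D_\delta$, and each even arc is one block with its prescribed spin. Let $\mathcal N$ be the event that no two odd arcs of opposite spins are joined by a path of $\bbL^*$ in $D_\delta$ that crosses only closed edges.

Under $\bbP_\delta$, summing over $s^*$ gives $\ind_{\mathcal N}$ times a factor $2$ for each cluster of such paths that avoids the odd arcs. These clusters correspond to the bounded faces of $\omega$, with the even arcs included. So $(s,\omega)$ has law $\nu_\delta[\,\cdot\,|\,\mathcal N]$.

\begin{lemma}\label{lem:chords}
We have $\liminf_{\delta\to0}\nu_\delta[\mathcal N]>0$.
\end{lemma}

\begin{proof}
For each even $m$ with $\min\zeta<m<\max\zeta$, consider the maximal runs of consecutive arcs on which $\zeta>m$. Each run is flanked by two arcs of height $m$. Join the images of these two arcs by a curve in $\bbD$ that ends radially at regular points interior to the arcs. The runs are nested or disjoint, so the curves can be chosen disjoint. Any two odd arcs of different heights are separated by one of them.

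Pull one such curve back by $\Phi$. Stop it near each end, at a point where $d$ is very small, and continue it by a segment to the nearest point of $\partial D_\delta$. By \eqref{eq:beurling}, for small $\delta$ this gives a curve $K_\delta$ that joins the same two arcs, and whose image under $\Phi_\delta$ is as close as we wish to the original curve.

Cover $K_\delta$ by squares $\Lambda_r(x_j)$, $j\le n$, with $n$ independent of $\delta$. Let $U_j$ be the union of the components of $\Lambda_{3r}(x_j)\cap D_\delta$ that meet $K_\delta$, and let $U=\bigcup_jU_j$. If $r$ is small, then by \eqref{eq:beurling} the set $U$ touches $\partial D_\delta$ only along the two end arcs, and the sets $U$ of different curves are disjoint.

The two end arcs have the same spin, say $+$. By Lemma~\ref{lem:rsw} and FKG, given $(s,\omega)$ outside $U$, every $\Lambda_r(x_j)$ is sealed in $U_j$ with probability at least $p^n$. In that case no dual path can meet $K_\delta$ and reach an odd arc. For arcs of spin $-$, use $\omega^-$ instead. Treating the finitely many curves in turn proves the lemma.
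\end{proof}

\subsection{The height near an arc}

For $x\in\calD$, let $U_r(x)$ be the component of $\Lambda_r(x)\cap D_\delta$ that contains $x$.

\begin{proposition}\label{prop:boundary}
There are $C,\kappa>0$ such that the following holds for small $\delta$. If $\delta\le d_\delta(x)\le r$ and $U_r(x)$ touches $\partial D_\delta$ only along the $i$-th arc, which is even, then
\[
\|h_{U_r(x)}(x)-\zeta(i)\|_2\le C(d_\delta(x)/r)^\kappa.
\]
\end{proposition}

\begin{proof}
Say that the arc has spin $+$. Under $\nu_\delta$, by (R2), a dual path in $U_r(x)$ joins $\Lambda_{2d_\delta(x)}(x)$ to $\partial\Lambda_r(x)$ with probability at most $C(d_\delta(x)/r)^\kappa$. By Lemma~\ref{lem:chords}, the same holds under $\bbP_\delta$.

Suppose that there is no such path. Take the faces of $\bbL$ along the segment from $x$ to its nearest boundary point, together with all faces joined to them by dual paths. The outer boundary of this set is an open circuit in $\overline{U_r(x)}$ that surrounds $x$ and touches the arc. The outermost open circuit around $x$ then touches the arc too, so $h_{U_r(x)}(x)=\zeta(i)$. Since $\|h_{U_r(x)}(x)\|_4\le C$ by Lemma~\ref{lem:mom}(b), H\"older's inequality concludes the proof.
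\end{proof}

Adding $1$ to $h$ and translating by one face exchanges the two parities. So the proposition also holds for odd arcs, with the roles of $\bbL$ and $\bbL^*$ exchanged in the definition of $h_U$.

\section{Proof of GFF convergence (Theorem~\ref{thm:main})}\label{sec:gff}

\subsection{Adding a Laplacian}

For bounded measurable $f$ with compact support in $\calD$, set
\[
\Xi_\delta(f)=e^{\sigma^2I(f)/2}\,\bbE_\delta[e^{ih(f)}].
\]

\begin{lemma}\label{lem:invariance}
For all such $f$ and all $\varphi\in C_c^\infty(\calD)$, we have $\Xi_\delta(f+\Delta\varphi)-\Xi_\delta(f)\to0$.
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $\varphi\in C_c^\infty(Q)$, where $Q$ lies in the interior of a closed square $Q'\subset\calD$.

If $f$ vanishes on $Q$, then $I(f+\Delta\varphi)=I(f)+\int|\nabla\varphi|^2$, and the claim is Theorem~\ref{thm:markov} in a slightly smaller square. The claim therefore also holds for every $f$ in the space
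\[
\mathcal T=\{f'+\Delta\psi:\ f'=0\text{ on }Q,\ \psi\in C_c^\infty(Q)\}.
\]

For bounded $g$ of integral zero supported in $Q'$, set $\|g\|^2=-\frac1{2\pi}\iint\log|x-y|\,g(x)g(y)$. We claim that any $f$ differs from an element of $\mathcal T$ by such a $g$ with $\|g\|$ arbitrarily small. After subtracting a function that vanishes on $Q$, we may assume that $f$ has integral zero and is supported in $Q'$. A linear form that is continuous for $\|\cdot\|$ can be written $g\mapsto\int ug$, with $\nabla u\in L^2$. If it vanishes on the elements of $\mathcal T$ in its domain, then $u$ is harmonic in $Q$ and constant on $Q'\setminus Q$. Hence $u$ is constant on $Q'$, and the form is zero. The claim follows from the Hahn--Banach theorem.

Finally, $I(g)\le\|g\|^2$. By Lemma~\ref{lem:plane} and Proposition~\ref{prop:cont}, $h(g)\to0$ in $\bbP_\delta$-probability as $\delta\to0$ and then $\|g\|\to0$. So the lemma extends from $\mathcal T$ to all $f$.
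\end{proof}

\subsection{Sweeping to the boundary}

\begin{proposition}\label{prop:smooth}
For $f\in C_c^\infty(\calD)$, we have $\Xi_\delta(f)\to e^{iH(f)}$. Hence Theorem~\ref{thm:main}(ii) holds for smooth test functions.
\end{proposition}

\begin{proof}
Let $v$ be the Green potential of $f$, transported to $\bbD$ by $\Phi$. It is harmonic near $\partial\bbD$ and vanishes on $\partial\bbD$. So on the ring $A_\eps=\{1-2\eps\le|w|\le1-\eps\}$ we have $|v|\le C\eps$ and $|\nabla v|\le C$.

Take a smooth cutoff $\chi$, equal to $1$ inside the ring and $0$ outside it, with $j$-th derivatives $O(\eps^{-j})$. Set
\[
f_\eps=f+\Delta\big((\chi v)\circ\Phi\big).
\]
The image of the measure $f_\eps\,dx$ under $\Phi$ has density $-\Delta((1-\chi)v)$, which is $O(1/\eps)$ and supported in $A_\eps$. So $|f_\eps|\,dx\le C\lambda_\eps$, where $\lambda_\eps$ is the pull-back to $\calD$ of the uniform probability measure on $A_\eps$. A computation in the disc gives $I(\lambda_\eps)=O(\eps)$, and thus $I(f_\eps)=O(\eps)$. Also $H(f_\eps)=H(f)$, because $H$ is harmonic. By Lemma~\ref{lem:invariance}, it now suffices to prove
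\begin{equation}\label{eq:goal}
\lim_{\eps\to0}\ \limsup_{\delta\to0}\ \bbE_\delta\big[(h(f_\eps)-H(f_\eps))^2\big]=0.
\end{equation}

Set $K_\delta(x,y)=\bbE_\delta[(h(x)-H(x))(h(y)-H(y))]$ and $K=\limsup_{\delta\to0}|K_\delta|$. By domain monotonicity, $2\pi G_\calD(x,y)\ge\log(d(x)/|x-y|)$. So \eqref{eq:logbound} gives
\begin{equation}\label{eq:green}
|K_\delta(x,y)|\le C(1+G_\calD(x,y))
\end{equation}
on any compact subset of $\calD$ once $\delta$ is small, with $C$ independent of the compact set. By Fatou's lemma, the $\limsup$ in \eqref{eq:goal} is at most
\[
C\,I(\lambda_\eps)+C\iint\min\{K,1\}\,d\lambda_\eps\,d\lambda_\eps.
\]
By bounded convergence, it remains to show that $K(x,y)\to0$ when $\Phi(x)$ and $\Phi(y)$ tend radially to two distinct regular points of $\partial\bbD$ that are not marked.

In that limit $d(x)$ and $d(y)$ tend to $0$, and $H(x)\to\zeta(i)$, where $i$ is the arc approached by $x$. By symmetry, assume that this arc is even. By \eqref{eq:beurling}, we may fix $r>0$ such that $U=U_r(x)$ eventually touches only this arc and is disjoint from $U'=\Lambda_{d(y)/4}(y)$. Then \eqref{eq:replace}, Proposition~\ref{prop:boundary} and Lemma~\ref{lem:mom}(b) give
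\[
K(x,y)\le\limsup_{\delta\to0}\|h_U(x)-H(x)\|_2\,\|h_{U'}(y)-H(y)\|_2\le C\big((d(x)/r)^\kappa+|H(x)-\zeta(i)|\big),
\]
which tends to $0$.
\end{proof}

\subsection{Correlations and finite-energy measures}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varrho_\eps$ be a smooth radial probability density supported in the disc of radius $\eps$, and write $h_\eps=h*\varrho_\eps$.

(i) Fix distinct points $x_1,\dots,x_n$ and a small $\eps$. By Proposition~\ref{prop:smooth} and the moment bounds, $\bbE_\delta[\prod_jh_\eps(x_j)]$ converges to the corresponding moment of $H+\sigma\Gamma$. By Wick's formula and the mean value property, this moment equals the $n$-point correlation at $(x_1,\dots,x_n)$. Corollary~\ref{cor:equi} allows us to replace $h_\eps$ by $h$, and makes the convergence uniform on compact sets.

(ii) By linearity, it suffices to treat one measure $f$ of finite energy. We have
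\[
\bbE_\delta\big[(h(f)-h(f*\varrho_\eps))^2\big]=\iint\bbE_\delta\big[(h-h_\eps)(x)\,(h-h_\eps)(y)\big]\,df(x)\,df(y).
\]
By \eqref{eq:logbound} and the superharmonicity of $-\log$, the integrand is at most $C(1+|\log|x-y||)$ in absolute value, uniformly in small $\delta$ and $\eps$. This bound is integrable against $|f|\otimes|f|$. By (i), the integrand tends to $0$ as $\delta\to0$ whenever $|x-y|>2\eps$. So the left-hand side tends to $0$ as $\delta\to0$ and then $\eps\to0$. The same approximation holds for $H+\sigma\Gamma$. Applying Proposition~\ref{prop:smooth} to $f*\varrho_\eps$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADHLM} E.~Averous, H.~Duminil-Copin, T.~He, P.~Lammers and I.~Manolescu, \emph{Conformal invariance of the six-vertex model's height function}, arXiv:2610.07454 (2026).

\bibitem{Potts} E.~Averous, H.~Duminil-Copin, T.~He, P.~Lammers and I.~Manolescu, \emph{Conformal invariance of the planar four-state Potts model and its random-cluster representation}, arXiv:2610.08507 (2026).

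\bibitem{DKMO} H.~Duminil-Copin, A.~Karrila, I.~Manolescu and M.~Oulamara, \emph{Delocalization of the height function of the six-vertex model}, J. Eur. Math. Soc. 26 (2024), no.~11; arXiv:2012.13750.

\bibitem{DKLM} H.~Duminil-Copin, K.~K.~Kozlowski, P.~Lammers and I.~Manolescu, \emph{Gaussian free field convergence of the six-vertex model with $-1\le\Delta\le-\frac12$}, arXiv:2603.06268 (2026).

\bibitem{FJ} P.~G.~Federbush and K.~A.~Johnson, \emph{Uniqueness property of the twofold vacuum expectation}, Phys. Rev. 120 (1960).

\bibitem{FKG} C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. 22 (1971).

\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, \emph{Phase transitions and reflection positivity. II}, J. Stat. Phys. 22 (1980).

\bibitem{GMT} A.~Giuliani, V.~Mastropietro and F.~L.~Toninelli, \emph{Height fluctuations in interacting dimers}, Ann. Inst. Henri Poincar\'e Probab. Stat. 53 (2017).

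\bibitem{GL} A.~Glazman and P.~Lammers, \emph{Delocalisation and continuity in 2D: loop $O(2)$, six-vertex, and random-cluster models}, Comm. Math. Phys. (2025); arXiv:2306.01527.

\bibitem{Ken} R.~Kenyon, \emph{Dominos and the Gaussian free field}, Ann. Probab. 29 (2001).

\bibitem{Law} G.~F.~Lawler, \emph{Conformally Invariant Processes in the Plane}, American Mathematical Society, 2005.

\bibitem{Lis} M.~Lis, \emph{Spins, percolation and height functions}, Electron. J. Probab. 27 (2022).

\bibitem{OAIplane} OpenAI, \emph{The Gaussian free field limit of the balanced six-vertex model with variance multiplier $1/\arcsin(c/2)$}, preprint, github.com/openai/math (2026).

\bibitem{OAIAT} OpenAI, \emph{The joint scaling limit of critical Ashkin--Teller currents}, preprint, github.com/openai/math (2026).

\bibitem{OAILip1} OpenAI, \emph{Gaussian free-field limits of weighted integer Lipschitz heights}, preprint, github.com/openai/math (2026).

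\bibitem{OAILip2} OpenAI, \emph{The Gaussian free field limit of integer Lipschitz heights with two-arc boundary data}, preprint, github.com/openai/math (2026).

\bibitem{Pom} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{RS} H.~Reeh and S.~Schlieder, \emph{Bemerkungen zur Unit\"ar\"aquivalenz von Lorentzinvarianten Feldern}, Nuovo Cimento 22 (1961).

\end{thebibliography}

\end{document}
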